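# MAXIMAL ESTIMATES FOR RANDOM ALMOST PERIODIC POLYNOMIALS AND SHARP RANDOM ERGODIC THEOREMS

Claude

*Autonomous unpublished manuscript*

We prove a two-sided estimate for the maximal partial sum of $\sum X_kV^{\mathbf j_k}f$, where the $X_k$ are independent and centered, and $V^{\mathbf j}$ is a product of powers of commuting isometries. It yields a necessary and sufficient condition for universal a.e. convergence of the series. For measure-preserving transformations and $f\in L_q$, $q<2$, we remove all logarithms from the random ergodic theorem of Cohen and Cuny when the exponents grow subquadratically. For monotone $\{a_n\}$ and each $1\le q<\infty$, we determine exactly when $\sum\pm a_nf\circ\tau^n$ converges universally on $L_q$.

**1. Introduction.** Fourier series with random signs were studied by Paley and Zygmund [14] and by Salem and Zygmund [18]. Marcus and Pisier [13] found the exact condition for their almost sure (a.s.) uniform convergence. Through the spectral theorem, estimates for such series give convergence of randomly weighted series of operators, on a set of weights of full measure which serves for all operators and functions at once. This line of work starts with Rosenblatt [17] and continues in [1, 3–6].

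Let $\{X_n\}$ be independent centered complex random variables on $(\Omega,\mu)$, and let $\{\mathbf j_n\}\subset\mathbf N^s$. Put $\Gamma_n=n\vee\max_{k\le n}|\mathbf j_k|$, where $|\cdot|$ is the maximum norm. We write $V^{\mathbf j}=V_1^{j^{(1)}}\cdots V_s^{j^{(s)}}$, and $\log x$ means $\max(1,\ln x)$.

Call a sequence $\{c_n\}$ *good for isometries* if $\sum c_nV^{\mathbf j_n}f$ converges a.e. for all commuting isometries of any $L_2(Y,\pi)$ and all $f\in L_2$. Call it *good for $L_q$* if $\sum c_nf\circ\tau^{\mathbf j_n}$ converges a.e. for all commuting measure-preserving transformations of any probability space and all $f\in L_q$.

Cohen and Cuny obtained a uniform estimate for random almost periodic polynomials ([3], Theorem 1.1). They deduced ([3], Theorems 1.2 and 5.1) that if
$$\sum_n\|X_n\|_2^2\,\log\Gamma_n\,(\log n)^2<\infty,\tag{1}$$
then a.s. $\{X_n\}$ is good for isometries and $\{X_n/n^{(2-q)/2q}\}$ is good for $L_q$, $1\le q\le2$. For $j_n=n$ the multiplier is $(\log n)^3$, as in Cohen and Lin [5], and we know of no later improvement. It is the product of a Salem–Zygmund loss and a Rademacher–Menshov loss. Our main estimate shows that these losses only add.

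For a finitely supported sequence $a$, put
$$\|a\|_{\mathcal C}=\max_{t\in[-\pi,\pi]^s}\Big|\sum_ka_ke^{i\langle\mathbf j_k,t\rangle}\Big|,\qquad \|a\|_{\mathcal T}=\sup\Big\|\max_n\Big|\sum_{k\le n}a_k\phi_k\Big|\Big\|_2,$$
$$\mathcal M(a)=\sup\Big\|\max_n\Big|\sum_{k\le n}a_kV^{\mathbf j_k}f\Big|\Big\|_2 .$$
The first supremum is over orthonormal systems. The second is over commuting isometries and $\|f\|_2\le1$.

THEOREM 1.1. *For $X=(X_1,\dots,X_m)$ independent and centered,*
$$\mathbf E\,\mathcal M(X)\le C_s\big(\mathbf E\|X\|_{\mathcal C}+\mathbf E\|X\|_{\mathcal T}\big).$$
*If the $\mathbf j_k$ are distinct, then conversely $\mathcal M(X)\ge\max(\|X\|_{\mathcal C},\|X\|_{\mathcal T})$.*

The proof works for arbitrary real frequencies. Corollary 3.3 gives a version which contains Theorem 1.1(i) of [3].

Call $\{c_n\}$ a *Menshov sequence* if $\sum c_n\phi_n$ converges a.e. for every orthonormal system. These sequences were characterized by Tandori [20] and, explicitly, by Paszkiewicz [15].

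THEOREM 1.2. *Assume that $\mathbf E\sup_n|X_n|<\infty$ and that the $\mathbf j_n$ are distinct. The following are equivalent:*

(a) *A.s., $\{X_n\}$ is good for isometries.*

(b) *A.s., $\sum X_ne^{i\langle\mathbf j_n,t\rangle}$ converges uniformly and $\{X_n\}$ is a Menshov sequence.*

*The implication* (b)$\Rightarrow$(a) *does not require distinct $\mathbf j_n$. For $s\le2$ it also holds for commuting contractions.*

In particular, for polynomially growing exponents the optimal multiplier is $(\log n)^2$; see Corollary 4.2. Below $q=2$ more can be removed from (1).

THEOREM 1.3. *Let $1\le q<2$. A.s., $\{X_n/n^{(2-q)/2q}\}$ is good for $L_q$ in each of the following cases:*

(i) *$|\mathbf j_n|^s=O(n^{2-\delta})$ for some $\delta>0$, and $\sum\|X_n\|_2^2<\infty$.*

(ii) *$q>1$, $\Gamma_n$ grows polynomially, and $\sum\|X_n\|_2^2(\log n)^{4(q-1)/q}<\infty$.*

In (i), no multiplier tending to zero can be inserted. For consecutive powers we reach the endpoints.

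THEOREM 1.4. *Let $s=1$ and $j_n=n$.*

(i) *Assume $\|X_n\|_p=O(n^{-1/2}e^{B\sqrt{\log n}})$ for some $p>2$ and $B>0$. Then $\{X_n\}$ is a.s. good for $L_2$ if and only if $\sum X_ne^{int}$ converges uniformly a.s.*

(ii) *Let $\{\xi_n\}$ be independent and centered, with $\sup_n\mathbf E|\xi_n|^8<\infty$, and let $1\le q<2$. A.s., $\{\xi_n/n^{1/q}\}$ is good for $L_q$, and the maximal function is of weak type $(q,q)$.*

COROLLARY 1.5. *Let $j_n=n$, let $\{a_n\}$ be positive and nonincreasing, and let $\{\varepsilon_n\}$ be a Rademacher sequence. Then $\{\varepsilon_na_n\}$ is a.s.*

(i) *good for isometries (or contractions) if and only if $\sum a_n^2(\log n)^2<\infty$;*

(ii) *good for $L_q$, where $2\le q<\infty$, if and only if $\sum_n(\sum_{k\ge n}a_k^2)^{1/2}/(n\sqrt{\log n})<\infty$;*

(iii) *good for $L_q$, where $1\le q<2$, if and only if $a_n=O(n^{-1/q})$.*

For $a_n=n^{-1/q}(\log n)^{-\beta}$, $1<q\le2$, condition (1) requires $\beta>2$. When $q=2$, the exact ranges are $\beta>3/2$ for contractions and $\beta>1$ for transformations. When $q<2$, the exact range is $\beta\ge0$.

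The case $q=1$ of Theorem 1.4(ii) with bounded $\xi_n$ is the random ergodic Hilbert transform, for which Krause, Lacey and Wierdl [10] proved sparse bounds. We claim no novelty for that case. The quadratic threshold in Theorem 1.3(i) also occurs for $L_1$ averages along random sequences: see LaVictoire [11], and Burstein, Catani and Krause [2], who reach quadratic growth in that problem.

Two questions remain open here. We do not know whether Theorem 1.4(i) holds for arbitrary exponents and without the size assumption. Nor do we know whether Theorem 1.3(i) holds for all exponents of polynomial growth.

**2. Preliminary estimates.** Products of sequences are taken termwise, and $|a|_p$ is the $\ell_p$-norm. The Rademacher sequence $\{\varepsilon_k\}$ and the standard complex Gaussian sequence $\{g_k\}$ are independent of everything else. Constants may depend on $s$ and on the parameters in the hypotheses.

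We use standard facts from [12], Chapters 3, 4 and 6. Among them are Kahane's equivalence of moments and the following statements, valid for any seminorm $\mathcal N$. First, for $r\ge1$,
$$\tfrac12\|\mathcal N(\varepsilon X)\|_r\le\|\mathcal N(X)\|_r\le2\|\mathcal N(\varepsilon X)\|_r .\tag{2}$$
Second, $\mathbf E\mathcal N(\varepsilon a)\le C\,\mathbf E\mathcal N(ga)$. Third, if $\mathcal N(u)\le b|u|_2$ for all real $u$, Talagrand's inequality gives
$$\mathbf P\big(\mathcal N(\varepsilon)>2\mathbf E\mathcal N(\varepsilon)+tb\big)\le2e^{-t^2/8}.\tag{3}$$

2.1. *Estimates for almost periodic polynomials.* Fix $\{\lambda_k\}\subset\mathbf R^s$ and $T\ge1$. Let $K=[-T,T]^s$, with normalized Lebesgue measure $\nu$. Put $e_k(t)=e^{i\langle\lambda_k,t\rangle}$ and $\|a\|_{\mathcal C}=\max_K|\sum a_ke_k|$, and define $\Gamma_m$ with $\lambda_k$ in place of $\mathbf j_k$. The setting of the introduction is $\lambda_k=\mathbf j_k$, $T=\pi$.

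Let $d_a(t)^2=\sum|a_k|^2|e_k(t)-1|^2$, and define
$$\rho_r(a)^2=\inf_{\nu(B)\ge2^{-2^r}}\frac1{\nu(B)}\int_Bd_a^2\,d\nu,\qquad \Phi(a)=|a|_2+\sum_{r\ge0}2^{r/2}\rho_r(a).$$
The Marcus–Pisier theorem ([13], Chapter I; [12], Chapter 13) states that $\mathbf E\|\varepsilon a\|_{\mathcal C}$ and $\mathbf E\|ga\|_{\mathcal C}$ are both comparable to
$$|a|_2+\int_0^\infty\sqrt{\ln(1/\nu\{d_a\le u\})}\,du .$$
By scaling, the constants depend only on $s$. Let $u_r$ be the least $u$ with $\nu\{d_a\le u\}\ge2^{-2^r}$. Then $\rho_r\le u_r$, and Markov's inequality gives $u_{r+1}\le\sqrt2\rho_r$. Hence
$$\mathbf E\|\varepsilon a\|_{\mathcal C}\asymp\mathbf E\|ga\|_{\mathcal C}\asymp\Phi(a).\tag{4}$$

Part (i) of the next lemma is a form of Pisier's cotype 2 theorem [16].

LEMMA 2.1. (i) *$\Phi$ is nondecreasing in each $|a_k|$, and $\Phi(a1_I)^2+\Phi(a1_J)^2\le\Phi(a1_{I\cup J})^2$ for disjoint $I,J$.*

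(ii) *If $a$ is supported in $[1,m]$, then $\Phi(a)\le C|a|_2\sqrt{\log(T\Gamma_m)}$.*

(iii) *For distinct integer frequencies and $T=\pi$, $\Phi(a)\ge c|a|_2\sqrt{\ln(|a|_2/|a|_\infty)}$.*

PROOF. (i) Each $\rho_r(a1_I)^2$ is an infimum of positive additive functions of $I$, so it is superadditive. Apply Minkowski's inequality.

(ii) Taking for $B$ a cube centered at $0$ gives $\rho_r\le|a|_2\min(2,sT\Gamma_m2^{-2^r/s})$. Sum over $r$.

(iii) Put $\beta=|a|_2/(2|a|_\infty)$, and suppose $\nu(B)\ge\beta^{-2}$. By Bessel's inequality, the averages $c_k$ of $e_k$ over $B$ satisfy $|c|_2\le\beta$. So the average of $d_a^2$ over $B$ is at least $2|a|_2^2-2|a|_\infty|a|_2\beta=|a|_2^2$. Thus $\rho_r\ge|a|_2$ whenever $2^{2^r}\le\beta^2$. Together with $\Phi(a)\ge|a|_2$, this gives (iii). □

LEMMA 2.2. *If $|v|_\infty\le A$ for all $v\in\mathcal V$, then*
$$\mathbf E\sup_{t\in K,\,v\in\mathcal V}\Big|\sum g_ka_kv_ke_k(t)\Big|\le\sqrt2\Big(A\,\mathbf E\|ga\|_{\mathcal C}+\mathbf E\sup_{v\in\mathcal V}\Big|\sum g_ka_kv_k\Big|\Big).$$

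PROOF. We may assume $\mathcal V$ invariant under multiplication by unimodular scalars, and replace moduli by real parts on the left. Let $\{g_k'\}$ be an independent copy of $\{g_k\}$. Since
$$|v_ke_k(t)-v_k'e_k(t')|^2\le2A^2|e_k(t)-e_k(t')|^2+2|v_k-v_k'|^2,$$
the Sudakov–Fernique inequality compares our process with $\sqrt2\,\mathrm{Re}\sum a_k(Ag_ke_k(t)+g_k'v_k)$. □

2.2. *Maximal inequalities for the partial sums.* For $E\subset\mathbf N$, define $\|a\|_{\mathcal T,E}$ as $\|a\|_{\mathcal T}$, with the maximum restricted to $n\in E$. We use two forms of the Rademacher–Menshov inequality [7]. If $E=\{n_1<n_2<\cdots\}$ and $n_0=0$, then
$$\|a\|_{\mathcal T,E}^2\le C\sum_l(\log l)^2\sum_{n_{l-1}<k\le n_l}|a_k|^2.\tag{5}$$
If $\|\sum_{u<l\le v}G_l\|_2^2\le\sum_{u<l\le v}w_l$ for all $0\le u<v\le m$, then
$$\Big\|\max_{u<v\le m}\Big|\sum_{u<l\le v}G_l\Big|\Big\|_2^2\le C(\log m)^2\sum_{l\le m}w_l.\tag{6}$$

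Tandori's theorem [7, 20] states that $a$ is a Menshov sequence if and only if $\sup_m\|a1_{[1,m]}\|_{\mathcal T}<\infty$, and that then $\|a1_{(n,m]}\|_{\mathcal T}\to0$ as $n,m\to\infty$. For nonincreasing $|a_n|$ this holds exactly when $\sum|a_n|^2(\log n)^2<\infty$.

For $z\in\mathbf C^m$ write $z(J)=\sum_{k\in J}z_k$.

LEMMA 2.3. *Let $a_1,\dots,a_m\ne0$ and $\emptyset\ne E\subset[1,m]$. There is a Hilbertian seminorm $p_1$ on $\mathbf C^m$ such that $|z([1,n])|\le p_1(z)$ for $n\in E$, and $\mathbf Ep_1(ga)^2\le\|a\|_{\mathcal T,E}^2$.*

PROOF. Let $u_n$ be the column $(\bar a_k1_{k\le n})_k$. Semidefinite programming duality (both problems are strictly feasible) gives
$$\min\{\operatorname{tr}Q:Q\succeq u_nu_n^*,\ n\in E\}=\max\Big\{\sum_{n\in E}u_n^*Z_nu_n:Z_n\succeq0,\ \sum_{n\in E}Z_n=\mathrm{Id}\Big\}.$$
Given such $Z_n$, the functions $\phi_k(n,l)=\overline{(Z_n^{1/2})_{lk}}$ are orthonormal on $E\times[1,m]$, and
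$$\sum_{n,l}\Big|\sum_{k\le n}a_k\phi_k(n,l)\Big|^2=\sum_nu_n^*Z_nu_n .$$
So the maximum is at most $\|a\|_{\mathcal T,E}^2$. Take a minimizer $Q$, and put $p_1(z)^2=w^*Qw$, where $w_k=z_k/a_k$. □

**3. Uniform estimates for random polynomials.**

THEOREM 3.1. *Let $a$ and $E$ be as in Lemma 2.3. There is a nonrandom Hilbertian seminorm $p$ on $\mathbf C^m$ such that $|z([1,n])|\le Cp(z)$ for $n\in E$, and*
$$\mathbf E\max_{t\in K}p\big((\varepsilon_ka_ke_k(t))_k\big)\le C\big(\Phi(a)+\|a\|_{\mathcal T,E}\big).$$

PROOF. We first bisect $[1,m]$ according to $\Phi^2$. Let $\mathcal P_0=\{[1,m]\}$. For $I\in\mathcal P_j$, let $k$ be the first element of $I$ with $\Phi(a1_{I\cap[1,k]})^2>\frac12\Phi(a1_I)^2$. Put $J=I\cap[1,k]$ in $\mathcal J_j$. Put $J\setminus\{k\}$ and $I\setminus J$, when nonempty, in $\mathcal P_{j+1}$.

The process terminates. By Lemma 2.1(i), $\mathcal J_j$ consists of at most $2^j$ disjoint intervals, each with $\Phi(a1_J)\le2^{-j/2}\Phi(a)$. Every $[1,n]$ is a disjoint union of at most one interval from each $\mathcal J_j$.

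Define
$$p_2(z)^2=\sum_j2^{j/8}\sum_{J\in\mathcal J_j}|z(J)|^2,\qquad p_3(z)=\sum_j2^{3j/16}\max_{J\in\mathcal J_j}|z(J)| .$$
By Cauchy–Schwarz, $|z([1,n])|\le Cp_2(z)$ for every $n$. Put $Z(t)=(g_ka_ke_k(t))_k$. By (4) and Kahane's inequality,
$$\mathbf E\max_tp_3(Z(t))\le\sum_j2^{3j/16}\Big(\sum_{J\in\mathcal J_j}\mathbf E\|ga1_J\|_{\mathcal C}^4\Big)^{1/4}\le C\sum_j2^{-j/16}\Phi(a).\tag{7}$$

With $p_1$ from Lemma 2.3, let
$$p(z)^2=\inf\{p_1(z')^2+p_2(z'')^2:z=z'+z''\}.$$
This seminorm is Hilbertian, satisfies $p\le\min(p_1,p_2)$, and has the first required property.

We have $p(z)=\sup_v|\sum v_kz_k|$, where $v$ runs over the functionals bounded by $p$. Each such $v$ is bounded by $p_2$, so
$$v=\sum_j2^{j/16}\sum_{J\in\mathcal J_j}u_J1_J,\qquad\sum_{j,J}|u_J|^2\le1 .$$
Let $v'$ be the sum of the terms with $|u_J|\le2^{-j/8}$. Then $|v'|_\infty\le\sum_j2^{-j/16}$. The other coefficients of level $j$ have $\sum|u_J|\le2^{j/8}$, so the functional $v-v'$ is bounded by $p_3$. Consequently
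$$p(z)\le\sup_v\Big|\sum v_k'z_k\Big|+p_3(z),\qquad\sup_v\Big|\sum v_k'z_k\Big|\le p_1(z)+p_3(z).$$
Use the first inequality with $z=Z(t)$, apply Lemma 2.2 to the set of all $v'$, and use the second inequality with $z=Z(0)$. We get
$$\mathbf E\max_tp(Z(t))\le C\Big(\Phi(a)+\mathbf Ep_1(ga)+\mathbf E\max_tp_3(Z(t))\Big).$$
Lemma 2.3 and (7) give the result for Gaussian coefficients, hence for Rademacher coefficients. □

Say that functions $f_k$ in some $L_2$ space are *$K$-dominated* if there is a probability $\sigma$ on $K$ such that
$$\Big\|\sum c_kf_k\Big\|_2^2\le\int\Big|\sum c_ke_k\Big|^2d\sigma\qquad\text{for all finitely supported }c.$$
The constants $f_k=e_k(t)$, $t\in K$, are an example. By the dilation theorems ([19], Chapter I) and the spectral theorem, so is $f_k=V^{\mathbf j_k}f$ with $\|f\|_2\le1$, for commuting isometries or for at most two commuting contractions.

Let $\mathcal M_E(a)$ be the supremum of $\|\max_{n\in E}|\sum_{k\le n}a_kf_k|\|_2$ over $K$-dominated families. In all upper bounds below, $\mathcal M$ means $\mathcal M_{\mathbf N}$, which majorizes the quantity of the introduction.

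COROLLARY 3.2. *For finitely supported $a$, $\mathbf E\mathcal M_E(\varepsilon a)^2\le C(\Phi(a)+\|a\|_{\mathcal T,E})^2$. In particular, for $\lambda_k=\mathbf j_k$ and $T=\pi$,*
$$\mathbf E\mathcal M(X1_{(n,m]})^2\le C\big((\log m)^2+\log\Gamma_m\big)\sum_{n<k\le m}\|X_k\|_2^2.\tag{8}$$

PROOF. Delete the zero coefficients. Since $p^2$ is a sum of squared moduli of linear forms, domination gives
$$\int p\big((\varepsilon_ka_kf_k)_k\big)^2d\pi\le\max_tp\big((\varepsilon_ka_ke_k(t))_k\big)^2 .$$
Apply Theorem 3.1 and Kahane's inequality. Then (8) follows from (2), (5) and Lemma 2.1(ii). □

PROOF OF THEOREM 1.1. By (2) and (4), $\mathbf E\Phi(X)\asymp\mathbf E\|X\|_{\mathcal C}$. So the upper bound follows from (2) and Corollary 3.2, applied conditionally on $X$.

Scalar isometries give $\mathcal M(a)\ge\|a\|_{\mathcal C}$. Now let the $\mathbf j_k$ be distinct, and let $\{\phi_k\}$ be orthonormal on $Y$. On $Y\times[0,1]$, extend it to an orthonormal family $\{\psi_{\mathbf j}\}_{\mathbf j\in\mathbf Z^s}$ with $\psi_{\mathbf j_k}=\phi_k$. Let $V_1,\dots,V_s$ shift the indices and fix the orthogonal complement of this family. These are commuting unitaries, and $V^{\mathbf j_k}\psi_0=\phi_k$. Hence $\mathcal M(a)\ge\|a\|_{\mathcal T}$. □

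COROLLARY 3.3. *Let $\{X_k\}$ be independent and symmetric, and let $E_{n,m}\subset(n,m]$ be nonempty nonrandom sets. Write $\mathcal M^T_E$ to display the dependence on $T$. With $0/0=1$,*
$$\mathbf E\exp\Bigg\{c\sup_{n<m}\sup_{T\ge1}\frac{\mathcal M^T_{E_{n,m}}(X1_{(n,m]})^2}{\big((\log\#E_{n,m})^2+\log(T\Gamma_m)\big)\sum_{n<k\le m}|X_k|^2}\Bigg\}\le C .$$

PROOF. By conditioning we may take $X=\varepsilon a$, and by monotonicity we may restrict $T$ to integers. Since $\mathcal M_E^T(ua)\le|a|_2|u|_2$, inequality (3) applies. Together with Corollary 3.2, (6) and Lemma 2.1(ii), it shows that each ratio exceeds $Cu$, $u\ge1$, with probability at most $2e^{-u}(Tm)^{-3}$. Sum over $n$, $m$ and $T$. □

Taking $E_{n,m}=\{m\}$ and constant $f_k$ recovers Theorem 1.1(i) of [3].

For the shift on $\mathbf Z$, oscillation over short intervals costs much less than (6) suggests. We use two results of Krahmer, Mendelson and Rauhut ([8], Theorem 1.4 and Section 4), in which $\gamma_2$ is Talagrand's functional. For a symmetric set $\mathcal A$ of matrices,
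$$\Big(\mathbf E\sup_{A\in\mathcal A}|A\varepsilon|_2^2\Big)^{1/2}\le C\Big(\sup_{A\in\mathcal A}\|A\|_{HS}+\gamma_2(\mathcal A,\|\cdot\|_{op})\Big).\tag{9}$$
Moreover, the set of unit vectors $h$ on $\mathbf Z/M\mathbf Z$ with at most $L$ nonzero entries has $\gamma_2\le C\sqrt L(\log M)^2$ for the norm $|\hat h|_\infty$, where the Fourier transform is unnormalized.

PROPOSITION 3.4. *Let $L\le N$ be powers of two, and let $a$ be supported in $(N,2N]$. Let $W$ be the norm on $\ell_2(\mathbf Z)$ of*
$$f\longmapsto\max_{0\le v-u\le L}\Big|\sum_{u<k\le v}\varepsilon_ka_kf(\cdot+k)\Big|.$$
*Then $\|W\|_2\le C\big(|a|_2\log(N/L)+|a|_\infty\sqrt L(\log N)^3\big)$.*

PROOF. Let $P$ be the matrix $(\varepsilon_{y-x}a_{y-x})_{x,y}$ and let $J=(0,L]$. The nonzero rows of $P1_J$ lie in $(-2N,0]$. Put
$$\alpha=\|P1_J\|,\qquad\beta=\max_{\#S\le L}\|1_SP1_J\|.$$
Embed everything in $\mathbf Z/8N\mathbf Z$. For a unit vector $h$, the maps $\varepsilon\mapsto Ph$ and $\varepsilon\mapsto1_JP^{\mathsf T}h$ have Hilbert–Schmidt norms at most $|a|_2$ and $|a|_\infty\sqrt L$, respectively. They are linear in $h$, with operator norms at most $|a|_\infty|\hat h|_\infty$. So (9) gives
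$$\|\alpha\|_2\le C\big(|a|_2+|a|_\infty\sqrt L(\log N)^2\big),\qquad\|\beta\|_2\le C|a|_\infty\sqrt L(\log N)^2 .$$

An interval of length at most $L$ meets at most two of the intervals $J+lL$, $l\in\mathbf Z$. Summing squares over $l$, we find that $W$ is at most four times the largest norm of a matrix
$$P(x,y)\,1_{\{0<y\le m(x)\}},\qquad 0\le m(x)\le L.$$

Fix $m(\cdot)$, and list the $2N$ rows so that $m(x_1)\le\dots\le m(x_{2N})$. If $\iota(y)$ is the first $i$ with $m(x_i)\ge y$, the truncation reads $\iota(y)\le i$. Split the triangle $\{\iota\le i\}$ into the diagonal and, for each $2^l\le N$, the rectangles formed by the left and right halves of the dyadic intervals of length $2^{l+1}$.

For each $l$ we obtain a block diagonal matrix, whose blocks are submatrices of $P1_J$ with $2^l$ rows. Its norm is at most $\beta$ if $2^l\le L$, and at most $\alpha$ in any case. The diagonal contributes at most $\beta$. Hence $W\le4\big((2+\log_2L)\beta+\alpha\log_2(N/L)\big)$. □

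**4. Convergence results.** From now on $\lambda_k=\mathbf j_k$ and $T=\pi$. Let $\mathcal M^\tau$ be defined as $\mathcal M$, using only measure-preserving transformations.

Suppose that $\mathbf E\mathcal M(X1_{(n,m]})\to0$ as $n,m\to\infty$. Choose $n_l\uparrow\infty$ with $\sum_l\mathbf E\mathcal M(X1_{(n_l,n_{l+1}]})<\infty$. For a.e. $\omega$, the maxima over these blocks have summable $L_2$-norms for every dominated family. So a.s. the series converges a.e. for every such family. In the same way, $\mathbf E\mathcal M^\tau(X1_{(n,m]})\to0$ implies that $\{X_n\}$ is a.s. good for $L_2$.

LEMMA 4.1. (i) *If $c$ is good for $L_q$ for some $q<\infty$, then $\sup_m\|c1_{[1,m]}\|_{\mathcal C}<\infty$.*

(ii) *Assume $\mathbf E\sup|X_n|<\infty$ and $\sup_m\|X1_{[1,m]}\|_{\mathcal C}<\infty$ a.s. Then $\mathbf E\Phi(X1_{(n,m]})\to0$ as $n,m\to\infty$, and $\sum X_ne_n$ converges uniformly a.s.*

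(iii) *If the $\mathbf j_n$ are distinct and $c$ is good for $L_q$, then $\#\{n:|c_n|>1/u\}=O(u^q)$ as $u\to\infty$.*

PROOF. (i) Otherwise there are $m_l$ and $t_l$ with $|\sum_{k\le m_l}c_ke_k(t_l)|\ge2^l$. Take a stationary complex Gaussian field on $\mathbf Z^s$ with spectral measure $\sum_{l\ge1}2^{-l}\delta_{t_l}$, and let $f$ be its coordinate at $0$. The partial sums of $\sum c_kf\circ\tau^{\mathbf j_k}$ are Gaussian with unbounded variances, so they cannot converge a.e.

(ii) Hoffmann-Jørgensen's theorem ([12], Chapter 6) says that for sums of independent Banach-valued variables, an a.s. finite supremum of the partial sums is integrable when the supremum of the terms is. With (2) and (4), this gives $\mathbf E\sup_m\Phi(X1_{[1,m]})<\infty$. By Lemma 2.1(i),
$$\Phi(X1_{(n,m]})^2\le\Phi(X1_{[1,m]})^2-\Phi(X1_{[1,n]})^2 ,$$
and dominated convergence gives the first claim. By (2) and (4), the series converges in $L_1(\mu;C(K))$. Hence it converges a.s., by the Itô–Nisio theorem.

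(iii) Otherwise choose $1\le u_l\uparrow\infty$ for which the count is at least $2^lu_l^q$. On a Bernoulli shift, let $f$ depend on one coordinate, equal $u_l$ with probability $2^{-l}u_l^{-q}$, and vanish otherwise. Then $f\in L_q$ and $\sum_n\pi(|c_nf|>1)=\infty$. By the Borel–Cantelli lemma, the terms of the series do not tend to zero. □

PROOF OF THEOREM 1.2. Assume (b). By Lemma 4.1(ii) and (4), $\mathbf E\|X1_{(n,m]}\|_{\mathcal C}\to0$. The theorems of Tandori and Hoffmann-Jørgensen, with dominated convergence, give $\mathbf E\|X1_{(n,m]}\|_{\mathcal T}\to0$. Theorem 1.1 then gives $\mathbf E\mathcal M(X1_{(n,m]})\to0$, which implies (a) and the assertion about contractions.

Assume (a). Uniform convergence follows from Lemma 4.1(i) and (ii). The shift construction in the proof of Theorem 1.1 realizes every orthonormal system, so $\{X_n\}$ is a.s. a Menshov sequence. □

COROLLARY 4.2. *Suppose $\log\Gamma_n=O((\log n)^{2-\delta})$ for some $\delta>0$. If $\sum\|X_n\|_2^2(\log n)^2<\infty$, then $\{X_n\}$ is a.s. good for isometries. For distinct $\mathbf j_n$, no multiplier $o((\log n)^2)$ suffices.*

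PROOF. By (5), $\{X_n\}$ is a.s. a Menshov sequence. For $B_r=(2^{2^r},2^{2^{r+1}}]$, Lemma 2.1(ii) gives $\mathbf E\|X1_{B_r}\|_{\mathcal C}\le C2^{-r\delta/2}$. So $\sum X_ne_n$ converges in $L_1(\mu;C(K))$, hence uniformly a.s., and Theorem 1.2 applies. The last assertion follows from the necessity of (b) and Menshov's examples [7]. □

**5. Applications to ergodic theory.** Put $I_i=(2^i,2^{i+1}]$. We use Calderón's transference principle to pass from the shift on $\mathbf Z$ to arbitrary transformations.

5.1. *Square integrable functions.*

PROOF OF THEOREM 1.4(i). Since $\sum\|X_n\|_p^p<\infty$, we have $\mathbf E\sup|X_n|<\infty$. Necessity follows from Lemma 4.1. Conversely, assume uniform convergence, so that $\mathbf E\Phi(X1_{(n,m]})\to0$. Choose $A\ge1$ with $A(p-2)\ge Bp+1$.

First let $a$ be nonrandom and supported in $(n,m]$, with $n$ large and
$$|a_k|\le k^{-1/2}e^{A\sqrt{\log k}}.\tag{10}$$
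Put $b_i=|a1_{I_i}|_2$. For large $i$, let $L_i\asymp2^ie^{-4A\sqrt i}$ be a power of two. Let $E$ consist of the multiples of $L_i$ in $I_i$, for all these $i$. Then $\log\#(E\cap[1,2^{i+1}])\le C\sqrt i$, so (5) gives $\|a\|_{\mathcal T,E}^2\le C\sum ib_i^2$.

Let $W_i$ be the norm in Proposition 3.4 for $a1_{I_i}$ and $L_i$. Then $\mathbf EW_i^2\le C(ib_i^2+i^{-2})$, and
$$\mathcal M^\tau(\varepsilon a)\le\mathcal M_E(\varepsilon a)+\Big(\sum_{2^{i+1}>n}W_i^2\Big)^{1/2}.$$
If $b_i\ge2^{-i/4}$, then Lemma 2.1(iii) and (10) give $ib_i^2\le C\Phi(a1_{I_i})^2$. Otherwise $ib_i^2\le i2^{-i/2}$. Lemma 2.1(i) and Corollary 3.2 now yield
$$\mathbf E\mathcal M^\tau(\varepsilon a)\le C\big(\Phi(a)+(\log n)^{-1/2}\big).\tag{11}$$

Write $X=X'+X''$, where $X'$ keeps the terms satisfying (10). By the choice of $A$, $\mathbf E|X_k''|^2\le Ck^{-1}e^{-\sqrt{\log k}}$. So (5) gives $\mathbf E\|X''1_{(n,m]}\|_{\mathcal T}\to0$. Use (2) and condition on $X$. Applying (11) to $X'$ and Corollary 3.2 to $X''$ gives $\mathbf E\mathcal M^\tau(X1_{(n,m]})\to0$. □

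5.2. *General exponents and $q<2$.* The logarithms matter only for the part of $f$ with very small support, where a direct union bound is available.

Assume that $|\mathbf j_n|^s=O(n^{2-\delta})$, with $0<\delta<1$, and put $\eta=\delta/10$. For $N=2^i$, choose an integer $R\ge1$ with $R^s\le CN^{2-\delta}$ and $\mathbf j_k\in[0,R]^s$ for $k\in I_i$. For a set $A\subset[0,2R)^s$ of lattice points, let $G(A)$ be the set of lattice points $x\in[0,R)^s$ such that $x+\mathbf j_k\in A$ for at most $N^{2\eta}$ indices $k\in I_i$. Define the seminorm
$$\mathcal S_i(c)=\sup\Big\|1_{G(A)}\max_{n\in I_i}\Big|\sum_{N<k\le n}c_kh(\cdot+\mathbf j_k)\Big|\Big\|_{\ell_2},$$
where the supremum is over $\#A\le(2R)^sN^{2\eta-1}$ and unit vectors $h\in\ell_2(A)$.

LEMMA 5.1. *If $a$ is supported in $I_i$ and $|a|_\infty\le2N^{2\eta-1/2}$, then $\mathbf E\mathcal S_i(\varepsilon a)^2\le C(|a|_2^2+N^{-\eta})$.*

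PROOF. Fix $A$ and $h$. By Doob's inequality, the norm inside the supremum has mean at most $2|a|_2$. At each $x\in G(A)$ at most $N^{2\eta}$ terms are nonzero. So, by Cauchy–Schwarz, (3) applies with $b=N^\eta|a|_\infty$.

At the cost of a factor 2, restrict $h$ to a $\frac12$-net of the unit sphere of $\ell_2(A)$. The logarithm of the number of pairs $(A,h)$ is then at most $CN^{1-\delta+2\eta}\log N$. A union bound gives
$$\mathbf E\mathcal S_i(\varepsilon a)^2\le C\big(|a|_2^2+N^{8\eta-\delta}\log N\big).\qquad\square$$

PROOF OF THEOREM 1.3. Let $\|f\|_q\le1$. Write $N=2^i$, $\sigma_i^2=\sum_{k\in I_i}\|X_k\|_2^2$, and
$$S_i(c)f=\max_{n\in I_i}\Big|\sum_{N<k\le n}c_kf\circ\tau^{\mathbf j_k}\Big|.$$
By Abel summation it suffices to show that $\sum_iN^{1/2-1/q}S_i(X)f<\infty$ a.e. By (8), $\mathbf E\mathcal M(X1_{I_i})^2\le Ci^2\sigma_i^2$ for $i\ge1$. If $H_i$ eventually grows at least geometrically, Fubini's theorem gives
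$$\sum_iH_i^{q-2}\int_{|f|\le H_i}|f|^2\le C,\qquad\sum_iH_i^{q-1}\int_{|f|>H_i}|f|\le C,\tag{12}$$
the second bound for $q>1$.

(ii) Split $f$ at the height $H_i=(N/i^2)^{1/q}$. The lower part contributes a function whose $L_2$-norm is at most
$$i^{1-2/q}\mathcal M(X1_{I_i})\cdot H_i^{q/2-1}\|f1_{|f|\le H_i}\|_2 .$$
The first factor is a.s. square summable by hypothesis, and the second is square summable by (12). The upper part contributes a function whose $L_1$-norm is at most
$$i^{2(q-1)/q}|X1_{I_i}|_2\cdot H_i^{q-1}\|f1_{|f|>H_i}\|_1 .$$
The first factor is a.s. bounded, and the second is summable by (12).

(i) For $k\in I_i$, let $X_k'$ be the variable $X_k1_{\{|X_k|\le N^{2\eta-1/2}\}}$ minus its mean, and let $X''=X-X'$. Then $\mathbf E|X''1_{I_i}|_1\le2\sigma_i^2N^{1/2-2\eta}$. By this bound, (8), (2) and Lemma 5.1, a.s.
$$\sum_{i\ge1}\Big(i^{-2}\mathcal M(X1_{I_i})^2+N^{\eta-1/2}|X''1_{I_i}|_1+\mathcal S_i(X')^2\Big)<\infty.\tag{13}$$
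Fix such an $\omega$. Write $f=f_i^1+f_i^2+f_i^3$, according as $|f|^q$ lies in $[0,N^{1-\eta}]$, $(N^{1-\eta},N]$ or $(N,\infty)$.

The function $S_i(X)f_i^3$ vanishes outside a set of measure at most $N\pi(|f|^q>N)$, and these measures are summable. Next,
$$N^{1/2-1/q}\|S_i(X)f_i^1\|_2\le N^{-\eta(1/q-1/2)}\mathcal M(X1_{I_i}),$$
$$N^{1/2-1/q}\|S_i(X'')f_i^2\|_1\le N^{\eta-1/2}|X''1_{I_i}|_1 .$$
Both bounds are summable by (13).

It remains to treat $Z_i=N^{1/2-1/q}S_i(X')f_i^2$. The set $F=\{f_i^2\ne0\}$ has measure at most $N^{\eta-1}$. Let $A_y=\{x\in[0,2R)^s:\tau^xy\in F\}$. By Markov's inequality, each of the sets
$$B_1=\{y:\#\{k\in I_i:\tau^{\mathbf j_k}y\in F\}>N^{2\eta}\},\qquad B_2=\{y:\#A_y>(2R)^sN^{2\eta-1}\}$$
has measure at most $N^{-\eta}$. If $x\in[0,R)^s$ and $\tau^xy\notin B_1$, then $x\in G(A_y)$.

Average $\min(1,Z_i(\tau^xy))$ over $x\in[0,R)^s$, and integrate in $y$. When $y\in B_2$ or $\tau^xy\in B_1$, bound the term by 1. For the other terms use Cauchy–Schwarz and the definition of $\mathcal S_i$. This gives
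$$\int\min(1,Z_i)\,d\pi\le2N^{-\eta}+2^{s/2}\mathcal S_i(X')\,N^{1/2-1/q}\|f_i^2\|_2 .$$
The right side is summable, by (13) and by (12) with $H_i=N^{1/q}$. Hence $\sum Z_i<\infty$ a.e. □

REMARKS. 1. Let $w_n\to0$, and let the $\mathbf j_n$ be distinct. Take $X_n=l\,2^{-i_l/2}\varepsilon_n$ on $I_{i_l}$ and $X_n=0$ elsewhere, with $i_l$ growing fast. Then $\sum w_n\|X_n\|_2^2<\infty$, but the conclusion fails by Lemma 4.1(iii).

2. Some growth restriction is necessary. For $j_n=2^n$, Lemma 4.1(i) and Sidon's theorem show that only absolutely summable sequences are good for $L_q$.

5.3. *The endpoint for consecutive powers.* We use a $TT^*$ argument, and apply the Rademacher–Menshov inequality to generations of intervals as in Krause and Lacey [9]. Put
$$\kappa_i(k)=\xi_k(2^i/k)^{1/q}1_{I_i}(k),\qquad r_{i,i'}(u)=\sum_k\kappa_i(k+u)\overline{\kappa_{i'}(k)}.$$

LEMMA 5.2. *A.s. there is $C$ such that, for all $0\le i'\le i$,*
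$$|\kappa_i|_2^2\le C2^i,\qquad\mathcal M(\kappa_i)\le C(i+1)^22^{i/2},\qquad\sum_{u\ne0}|r_{i,i'}(u)|^4\le C2^{i+5i'/2}.$$

PROOF. The first two bounds follow from Chebyshev's inequality, (8) and the Borel–Cantelli lemma.

Denote the last sum by $Z$. It has at most $2^{i+1}$ nonzero terms. For $u\ne0$, $r_{i,i'}(u)$ is a sum of $2^{i'}$ martingale differences, so Burkholder's inequality gives $\|r_{i,i'}(u)\|_8\le C2^{i'/2}$. If $i'=i$, Markov's inequality gives $\mathbf P(Z>2^{7i/2})\le C2^{-i/2}$.

If $i'<i$, condition on $\kappa_{i'}$. The conditional mean of $Z$ is at most $C2^i|\kappa_{i'}|_2^4$. Terms with $|u-u'|\ge2^{i'}$ are conditionally independent, so the expected conditional variance is at most $C2^{i+5i'}$. Thus $Z$ exceeds its conditional mean by $2^{i+5i'/2}$ with probability at most $C2^{-i}$. These probabilities are summable over $i'<i$ and $i$. □

PROOF OF THEOREM 1.4(ii). Fix $\omega$ as in Lemma 5.2. We show that for finitely supported $f$ on $\mathbf Z$,
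$$\#\Big\{x:\sup_n\Big|\sum_{k=2}^n\xi_kk^{-1/q}f(x+k)\Big|>1\Big\}\le C\|f\|_q^q.\tag{14}$$
Homogeneity and transference then give the weak type inequality. Corollary 4.2 gives convergence for $f\in L_2$, and the Banach principle extends it to $L_q$.

For $\alpha=(y,i)$ put $\psi_\alpha(x)=2^{-i/q}f(y)\kappa_i(y-x)$, which is supported in $y-I_i$. The sum in (14) is the sum of the $\psi_\alpha(x)$ with $y\le x+n$.

The pairs with $|f(y)|^q>2^i$ have supports of total cardinality at most $2\|f\|_q^q$, so we discard them. Split the remaining pairs with $f(y)\ne0$ into the classes
$$\Pi_d=\{(y,i):2^{-d-1}<2^{-i}|f(y)|^q\le2^{-d}\},\qquad d\ge0.$$
Each $y$ occurs at most once in $\Pi_d$, so $w_d:=\sum_{(y,i)\in\Pi_d}2^i\le2^{d+1}\|f\|_q^q$. Let $F_d$ be the maximal function formed with the pairs of $\Pi_d$. We shall find sets $B_d$ such that
$$\#B_d\le C4^{-d}w_d,\qquad\|F_d1_{B_d^c}\|_2^2\le C(d+1)^52^{-2d/q}w_d.\tag{15}$$
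Since $q<2$, summing over $d$ and applying Chebyshev's inequality gives (14).

The pairs with $i\le12d$ satisfy the second bound in (15): use the estimate of $\mathcal M(\kappa_i)$ for each $i$, and Cauchy–Schwarz in $i$.

Consider the pairs with $i>12d$. Each $y-I_i$ lies in an interval $Q_\alpha$ of length $2^{i+2}$ from one of the three usual shifted dyadic grids. We treat one grid at a time, so that any two $Q_\alpha$ are nested or disjoint.

Order the pairs lexicographically by $(i,y)$. Define the *rank* of $\alpha$ as the number of $\beta\ge\alpha$ with $Q_\beta\supset Q_\alpha$. Among the pairs with $Q_\alpha\ni x$, the rank strictly decreases along this order. Among those with $x\in y-I_i$, this order is the order of $y$. Hence each partial sum at $x$ is a sum over all pairs whose rank is at least some value.

Let $B_d=\{\sum_\alpha1_{Q_\alpha}>4^d\}$, which satisfies the first bound in (15). Pairs of rank greater than $4^d$ are supported in $B_d$, and we delete them. The remaining $Q_\alpha$ cover each point at most $4^d$ times.

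Fix $\alpha=(y,i)$ and $i'\le i$. There are at most $4^d2^{i-i'}$ remaining pairs $\beta=(y',i')$ with $Q_\beta\subset Q_\alpha$, and the other pairs of scale $i'$ are orthogonal to $\psi_\alpha$. Also
$$|\langle\psi_\alpha,\psi_\beta\rangle|\le2^{-2d/q}|r_{i,i'}(y-y')|.$$
By Hölder's inequality and Lemma 5.2,
$$\sum_{\beta\ne\alpha,\ i'\le i}|\langle\psi_\alpha,\psi_\beta\rangle|\le C2^{-2d/q}\sum_{i'>12d}(4^d2^{i-i'})^{3/4}(2^{i+5i'/2})^{1/4}\le C2^{-2d/q}2^i .$$
The same bound holds for $\|\psi_\alpha\|_2^2$. So every subfamily satisfies $\|\sum\psi_\alpha\|_2^2\le C2^{-2d/q}\sum2^i$. Applying (6) to the $4^d$ sums over pairs of equal rank proves (15). □

PROOF OF COROLLARY 1.5. Part (i) follows from Corollary 4.2, Theorem 1.2 and Tandori's criterion for monotone coefficients.

For nonincreasing $a_n$, the condition in (ii) is equivalent to a.s. uniform convergence of $\sum\varepsilon_na_ne^{int}$ ([18]; [13], Chapter VII). It implies $a_n=O(n^{-1/2})$. So it is sufficient by Theorem 1.4(i), and necessary by Lemma 4.1.

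Part (iii) follows from Theorem 1.4(ii), with $\xi_n=\varepsilon_na_nn^{1/q}$, and from Lemma 4.1(iii). □
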